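# A short proof that the boundary of the Milnor fiber of $z^m-g(x,y)$ is a Waldhausen manifold

Claude

*Autonomous unpublished manuscript*

## Abstract.

Let $g$ be a non-reduced plane curve germ. Michel, Pichon and Weber proved that the boundary of the Milnor fiber of $z^m-g(x,y)$ is a Waldhausen manifold, made of a trunk and a Seifert vanishing zone, and they computed the monodromy of the vanishing zone. We prove these results without resolution of singularities, by one change of coordinates and two explicit circle actions. As a by-product, we obtain a short proof of the Waldhausen property for every reduced germ in $\mathbf C^3$.

## 1. Introduction.

In [M-P-W] Michel, Pichon and Weber describe the boundary $L_t$ of the Milnor fiber of $f=z^m-g(x,y)$, with $g$ non-reduced, and conclude that it is a Waldhausen graph manifold. This conclusion had been announced for all reduced germs in [M-P1]. It was later proved in that generality in [N-S], [M-P2] and [F-M]; see also [C]. All these proofs rely on resolution of singularities.

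The proof in [M-P-W] uses a good resolution of the normalised surface, the critical curve and discriminant of the projection $(x,z)$, and Epstein's theorem on foliations by circles. It extracts the monodromy from an implicit equation. Here Puiseux expansions replace all of these tools.

1) Near each branch of $g$ there are coordinates in which $f$ is exactly $z^m-s^kw^n$. The Seifert structure of the vanishing zone, its gluing to the trunk and its monodromy are then one-line formulas (Sections 4 and 5).

2) The trunk is a covering of the exterior of the link of $g$, with some solid tori attached. An explicit circle action cuts this exterior into Seifert pieces (Section 3).

3) With Jung's theorem, the same circle action shows that $L_t$ is Waldhausen for every reduced germ (Section 6). This section is not needed for the main theorem.

Several ingredients are classical. Links of suspensions are treated as branched coverings in [N] and [D-K]. The nested tori of Section 3 go back to Kähler [K], and rotating them is the idea of Lê's carrousel [L]. The monomial $s^kw^n$ is the usual model of a fibered multilink near a component; see [E-N]. Michel [M, 3.3] points out that a Waldhausen decomposition of the boundary of a normalisation can be lifted from $S^3$. Our contribution is to use these ingredients to replace the arguments of [M-P-W] by formulas. We do not revisit the applications in Sections 6 to 8 of that paper.

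## 2. Definitions and main results.

Let $m\ge2$ and $f=z^m-g(x,y)$. Here $g=\prod_{i\ge1} g_i^{n_i}$, the $g_i\in\mathbf C\{x,y\}$ are irreducible and pairwise coprime, and some $n_i$ is at least $2$. We choose coordinates so that $x$ does not divide $g$.

As in [M-P-W], we work in a Milnor polydisc $B=B^2_\alpha\times B^2_\beta\times B^2_\gamma$, with boundary $S$ (see also [M-P2, 2.3 and 2.4]). We have $|g|<\gamma^m$ on $B$, and $g(0,y)\neq0$ for $0<|y|\le\beta$. The radius $\alpha$ may be decreased at will. Put $F_t=f^{-1}(t)\cap B$ and $L_t=f^{-1}(t)\cap S$. Let $K_0\subset L_0$ be the link of the singular locus of $f$. Let $\nu:\tilde F_0\to F_0$ be the normalisation and put $\tilde L_0=\nu^{-1}(L_0)$.

For $0<\eta\ll\theta\ll\alpha$ we use the following sets from [M-P-W].

- $L(\eta)=S\cap\{|f|\le\eta\}$.
- $M(\eta)$ consists of those components of $L(\eta)\cap\{|z|\le\theta\}$ that meet $K_0$.
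- $N(\eta)$ is the closure of $L(\eta)\setminus M(\eta)$.
- $M_t=L_t\cap M(\eta)$ is the **vanishing zone**, and $N_t=L_t\cap N(\eta)$ is the **trunk**.

The first theorem contains Theorem 4.7, Remark 4.8 and Corollary 4.9 of [M-P-W].

**Theorem 2.1.** Let $0<|t|\le\eta$.

1) $M_t$ lies in $S^1_\alpha\times\operatorname{Int}B^2_\beta\times\operatorname{Int}B^2_\gamma$. It is a Seifert manifold, and $z$ is constant on each leaf.

2) The map $f:N(\eta)\to B^2_\eta$ is a trivial fibration.

3) $\nu^{-1}(M_0)$ is a tubular neighborhood of $\nu^{-1}(K_0)$ in $\tilde L_0$. Its exterior $\tilde N_0$ is a Waldhausen manifold, orientation preserving diffeomorphic to $N_t$.

4) $L_t=N_t\cup M_t$ is a Waldhausen manifold.

When an index $i$ is fixed, we write $n=n_i$ and $g=g_i^{\,n}g''$. We denote by $k$ the intersection multiplicity of $g_i$ and $g''$ at the origin, and we put $d=\gcd(n,k)$.

For $n\ge2$, let $M_t(i)$ be the part of $M_t$ around the branch $g_i=z=0$. Let $G_t$ be a component of a slice $M_t(i)\cap\{x=\text{const}\}$. The **vertical monodromy** $h$ is the first return map to $G_t$ along the leaves, in the direction of increasing $\arg x$. The second theorem is Theorem 5.4 of [M-P-W].

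**Theorem 2.2.** The manifold $M_t(i)$ is the mapping torus of $h$. Moreover:

1) $G_t$ is diffeomorphic to the Milnor fiber of $z^m-y^n$.

2) $h$ has order $n/d$.

3) If $d<n$, then $h$ has exactly $m$ fixed points, and every other orbit has $n/d$ points.

4) Near a fixed point, $h$ is the rotation of angle $-2\pi k/n$.

## 3. Three-dimensional manifolds.

Our 3-manifolds are compact and oriented. A manifold is **Seifert** if it has a circle action with no fixed point. The orbits are the leaves. A manifold is **Waldhausen** if it is a finite union of Seifert manifolds glued along boundary tori.

(3.1) A finite unramified covering of a Waldhausen manifold is Waldhausen. Indeed, a circle action is a periodic flow. Its lift is again periodic, because after one period it gives a deck transformation.

Let $Y$ be the 3-sphere $\partial(B^2_\alpha\times B^2_\beta)$, with its corner rounded. Near this corner $L_t$ will be an unramified covering of $Y$, so the corner of $L_t$ is rounded at the same time.

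Until Section 6, the next lemma is needed only for ordinary Puiseux series, that is, for $a_j=e_j=j$.

**Lemma 3.2.** Fix real numbers $0<a_1<a_2<\cdots$, integers $e_1,e_2,\dots$ and an integer $q\ge1$. Let $\Phi$ be a finite non-empty set of series
$$\varphi(s)=\sum_{j\ge1}c_j\,\rho^{a_j}s^{e_j},\qquad c_j=c_j(\varphi)\in\mathbf C .$$
Assume that for small $\rho>0$ they converge absolutely to smooth functions of $s\in S^1$. Assume also that $\Phi$ is stable under $s\mapsto\zeta s$ whenever $\zeta^q=1$. Put $\alpha=\rho^q$. Then, for small $\rho$,
$$K=\{(\alpha s^q,\varphi(s)) : s\in S^1,\ \varphi\in\Phi\}$$
is a link in $Y$ whose exterior is Waldhausen.

**Proof of lemma 3.2.** Let $\varphi_j$ be the sum of the first $j$ terms of $\varphi$, with $\varphi_0=0$. Choose $J\ge1$ so that the truncations $\varphi_J$ are pairwise distinct. Put $R_0=\beta/2$ and $R_j=\rho^{(a_j+a_{j+1})/2}$ for $j\geq1$. Define
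$$T_j=\{(\alpha s^q,\varphi_j(s)+w) : s\in S^1,\ \varphi\in\Phi,\ |w|\le R_j\}.$$
As $\rho\to0$ we have, for $1\le j\le J$,
$$\rho^{a_{j+1}}\ll R_j\ll\rho^{a_j}\ll R_{j-1}.$$

Since $\Phi$ is stable, the slice of $T_j$ above $x=\alpha s^q$ is the union of the discs of radius $R_j$ centered at the points $\varphi_j(s)$. Two distinct truncations of length $j$ differ everywhere by at least a positive constant times $\rho^{a_j}$, so their discs are disjoint. Hence $T_j$ is a disjoint union of solid tori.

The same inequalities give $T_j\subset\operatorname{Int}T_{j-1}$. Since $\varphi-\varphi_J=O(\rho^{a_{J+1}})$, each disc of $T_J$ meets $K$ in exactly one point, which is interior. So $K$ is a closed braid and $T_J$ is a tubular neighborhood of it.

For $1\le j\le J$, let $\lambda\in S^1$ act on $T_{j-1}$ by
$$\big(\alpha s^q,\ \varphi_{j-1}(s)+w\big)\longmapsto\big(\alpha(\lambda s)^q,\ \varphi_{j-1}(\lambda s)+\lambda^{e_j}w\big).$$
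This is well defined. If $(\zeta s,\psi,w')$ represents the same point as $(s,\varphi,w)$, the disjointness of the discs gives $\psi_{j-1}(\zeta\,\cdot)=\varphi_{j-1}$ and $w'=w$, so the two images agree.

The action has no fixed point, because it rotates $x$. It preserves $T_j$, which is defined in $T_{j-1}$ by the conditions $|w-c_j\rho^{a_j}s^{e_j}|\le R_j$. So each $T_{j-1}\setminus\operatorname{Int}T_j$ is Seifert. These pieces and the solid torus $Y\setminus\operatorname{Int}T_0$ make up the exterior of $K$. ∎

## 4. From the link of the curve to the boundary of the Milnor fiber.

Let $K_i=Y\cap\{g_i=0\}$ and $K=\bigcup_{i\geq1} K_i$. By the Newton–Puiseux theorem there is an integer $q$ such that the roots $y$ of $g(u^q,y)$ are convergent power series in $u$. They are permuted by $u\mapsto\zeta u$ when $\zeta^q=1$. Lemma 3.2, with $u=\rho s$, shows that for small $\alpha$ the link $K$ lies in $S^1_\alpha\times\operatorname{Int}B^2_{\beta/2}$ and has a Waldhausen exterior.

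**Lemma 4.1.** For small $\alpha$, there are holomorphic coordinates $(s,w)$ on a neighborhood of $K_i$ in $\mathbf C^2$ in which $K_i=S^1\times\{0\}$ and
$$x=\alpha s^r,\qquad g=s^kw^n,$$
for some integer $r\ge1$.

**Proof of lemma 4.1.** Let $u\mapsto(u^r,\psi(u))$ be an injective Puiseux parametrisation of $g_i=0$. Along it, $g''$ has order $k$ in $u$. The function $\partial g_i/\partial y$ is not identically zero along it, since the roots of $g_i$ are simple. Parametrise $K_i$ by $u=\alpha^{1/r}s$ with $s\in S^1$. For small $\alpha$, neither function vanishes on $K_i$, and $s^{-k}g''$ has winding number $0$ there.

On a thin tubular neighborhood of $K_i$ in $\mathbf C^2$, the function $s$ extends as a holomorphic $r$-th root of $x/\alpha$, and $s^{-k}g''$ has a holomorphic $n$-th root $\omega$. Put $w=\omega g_i$. Then $g=s^kw^n$.

The map $(s,w)$ sends $K_i$ bijectively onto $S^1\times\{0\}$. Its Jacobian along $K_i$ is $(\partial s/\partial x)\,\omega\,(\partial g_i/\partial y)\ne0$. So it is a chart near $K_i$. ∎

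(4.2) Choose $\delta>0$ so small that $|g|+\delta<\gamma^m$ on $B$, and that $Y\cap\{|g|\le\delta\}$ is the disjoint union of the solid tori
$$V_i=\{|s|=1,\ |w|^{n_i}\le\delta\}\subset S^1_\alpha\times B^2_{\beta/2}.$$
This is possible by lemma 4.1 and compactness. From now on $\theta$ and $\eta$ are any positive numbers with
$$\eta<\theta^m<\delta/2 .$$
Then $L(\eta)$ avoids the face $|z|=\gamma$, and
$$L(\eta)=\{(p,z)\in Y\times\mathbf C : |z^m-g(p)|\le\eta\}.$$

A point of $L(\eta)$ with $|z|^m\le\delta/2$ satisfies $|g|<\delta$, so it lies above the interior of some $V_i$. Hence $L(\eta)\cap\{|z|\le\theta\}$ is the disjoint union of the sets
$$M(i)=\{(s,w,z)\in S^1\times\mathbf C^2 : |z|\le\theta,\ |z^m-s^kw^n|\le\eta\}.$$
Each $M(i)$ is connected, since $(s,c^mw,c^nz)$, for $0\le c\le1$, retracts it onto $K_i\times\{0\}$. This circle lies in the singular locus exactly when $n_i\ge2$. Therefore $M(\eta)=\bigcup_{n_i\ge2}M(i)$, and $M_t$ is the disjoint union, over these indices, of the sets
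$$M_t(i)=\{(s,w,z)\in S^1\times\mathbf C^2 : z^m-s^kw^n=t,\ |z|\le\theta\}.\tag{$\star$}$$

Where $|z|=\theta$ we have $w\ne0$, because $\eta<\theta^m$. There $(s,z,f)$ are local coordinates on $Y\times\mathbf C$. So $N(\eta)$ is obtained from $L(\eta)$ by removing $M(\eta)\cap\{|z|<\theta\}$, and $M_t$ and $N_t$ meet along their common boundary.

**Proof of theorem 2.1.**

1) The inclusion follows from (4.2). For $t\neq0$, the set $(\star)$ is a smooth manifold with boundary, since $(w,z)\ne(0,0)$ on it. The circle acts on it by
$$\lambda\cdot(s,w,z)=(\lambda^ns,\ \lambda^{-k}w,\ z).\tag{$\star\star$}$$
This action has no fixed point and preserves $z$.

2) Let $\chi$ be a smooth function of $|z|$, equal to $1$ for $|z|\le\theta$ and to $0$ for $|z|^m\ge\delta/2$. Put
$$\xi=-\frac{\chi}{n\,s^kw^{n-1}}\,\frac{\partial}{\partial w}+\frac{1-\chi}{m\,z^{m-1}}\,\frac{\partial}{\partial z},$$
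where the first term is read in the chart of the relevant $V_i$. At a point of $N(\eta)$ above $V_i$, either $n=1$, or $|z|\ge\theta$ and hence $w\ne0$. So $\xi$ is smooth near $N(\eta)$.

For $t\in\mathbf C$, the field $t\xi$ is tangent to $Y\times\mathbf C$ and to $\{|z|=\theta\}$, and $df(t\xi)=t$. Its trajectories therefore stay in the compact set $N(\eta)$ as long as $|f|\le\eta$. Following $t\xi$ for time $1$ defines a diffeomorphism $N_0\times B^2_\eta\to N(\eta)$ which sends $N_0\times\{t\}$ onto $N_t$. Its inverse is obtained by following $-t\xi$. By continuity in $t$, the maps $N_0\to N_t$ preserve orientations.

3) The set $N_0\cap\{|z|\ge\theta\}$ is an $m$-fold unramified covering of $Y\cap\{|g|\ge\theta^m\}$, which is the exterior of $K$. It is Waldhausen by (3.1). The rest of $N_0$ consists of the solid tori $\{w=s^{-k}z^m,\ |z|\le\theta\}$, one for each $i$ with $n_i=1$. So $N_0$ is Waldhausen.

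Locally in $s$, replacing $w$ by $s^{k/n}w$ turns the surface $z^m=s^kw^n$ into the product of a disc with the curve $z^m=w^n$. The normalisation of this curve has $e=\gcd(m,n)$ components, each with a parameter $v$ such that $z=v^{n/e}$. Hence $s$ fibers $\nu^{-1}(M_0(i))$ over $S^1$ with fiber $e$ closed discs, and the centers of these discs form $\nu^{-1}(K_i\times\{0\})$.

So $\nu^{-1}(M_0)$ is a tubular neighborhood of $\nu^{-1}(K_0)$. As $\nu$ is an isomorphism above the smooth points, it identifies the exterior $\tilde N_0$ with $N_0$. Point 2) identifies $N_0$ with $N_t$.

4) The manifold $L_t$ is the union of the Seifert manifold $M_t$ and the Waldhausen manifold $N_t$ along their boundary tori. ∎

**Remark 4.3.** On $\partial N(\eta)$ the flow of $t\xi$ fixes $s$ and $z$. The map $\partial N_0\to\partial M_t$ which glues the trunk to the vanishing zone is therefore
$$(s,w,z)\longmapsto\big(s,\ (1-tz^{-m})^{1/n}\,w,\ z\big),$$
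with the principal value of the root.

## 5. The vertical monodromy.

**Proof of theorem 2.2.** The slice $s=1$ of $(\star)$ is
$$G=\{(w,z): z^m-w^n=t,\ |z|\le\theta\}.$$
The rest of the affine curve $z^m-w^n=t$ is an unramified covering of $\{|z|>\theta\}$, hence a collar. For a weighted homogeneous polynomial, a non-zero level set is diffeomorphic to the open Milnor fiber [Mi, Lemma 9.4]. So $G$ is diffeomorphic to the Milnor fiber of $z^m-y^n$. In particular it is connected.

Since $x=\alpha s^r$, a slice $\{x=\text{const}\}$ is the union of $r$ slices $\{s=\text{const}\}$. The action $(\star\star)$ is transverse to the slices $\{s=\text{const}\}$ and permutes them transitively. We may thus take $G_t=G$, which proves 1).

The action first brings $G$ back to itself at $\lambda=\exp(2\pi\sqrt{-1}/n)$. So $M_t(i)$ is the mapping torus of
$$h(w,z)=\big(\exp(-2\pi\sqrt{-1}\,k/n)\,w,\ z\big).$$
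The multiplier is a root of unity of order $n/d$, so every orbit with $w\neq0$ has $n/d$ points. The points with $w=0$ are given by the $m$ roots of $z^m=t$. They are fixed, and $w$ is a holomorphic coordinate on $G$ near each of them. This proves 2), 3) and 4). ∎

## 6. What happens for an arbitrary reduced germ?

**Theorem 6.1** ([N-S], [M-P2], [F-M]). For every reduced germ $f:(\mathbf C^3,0)\to(\mathbf C,0)$, the boundary of the Milnor fiber is a Waldhausen manifold.

We use the projection to the $(x,y)$-plane, as in [M-P2]. We also take $t$ to be a power of $|x|$, an idea from [N-S]; here the exponent is irrational. Resolution is replaced by the following classical result.

**Jung's theorem** ([J]; see also [P-R]). Let $P\in\mathbf C\{x,\tau\}[y]$ be a Weierstrass polynomial whose discriminant is a monomial times a unit. Then for some $q\geq1$ one has $P(u^q,v^q,y)=\prod_l\big(y-y_l(u,v)\big)$ with $y_l\in\mathbf C\{u,v\}$.

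**Proof of theorem 6.1.** We may assume that $f$ is singular. We choose coordinates and a Milnor polydisc as in [M-P2, 2.1 to 2.4]. Then $f$ is a Weierstrass polynomial in $z$ and does not vanish on the face $|z|=\gamma$. The discriminant $D(x,y,t)$ of $f-t$ with respect to $z$ satisfies $D(0,y,0)\ne0$ for $0<|y|\le\beta$.

Let $Q\in\mathbf C\{x,t\}[y]$ be the reduced Weierstrass polynomial with the same zeros as $D$. For small $\alpha$ and $t$, the projection $L_t\to Y$ is a finite covering, unramified outside
$$\Delta_t=\{(x,y)\in Y : Q(x,t,y)=0\}.$$

The discriminant of $Q$ is non-zero, so it can be written $t^a\big(x^bA(x)+t\,A_1(x,t)\big)$ with $A(0)\ne0$. Put $c=b+1$. The substitution $t=x^c\tau$ turns this discriminant into a monomial times a unit. Let $y_l(u,v)$ be the roots given by Jung's theorem for $Q(x,x^c\tau,y)$. They vanish at the origin and take distinct values for small $(u,v)$ with $uv\ne0$. They are permuted when $u$ and $v$ are multiplied by $q$-th roots of unity.

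Put $\alpha=\rho^q$, $u=\rho s$ and $v=\sigma s^{-c}$, with $s\in S^1$ and $0<\sigma\le\rho$. Then $x=\alpha s^q$, while $t=\alpha^c\sigma^q$ does not depend on $s$. Hence
$$\Delta_t=\bigcup_l\big\{\big(\alpha s^q,\ y_l(\rho s,\sigma s^{-c})\big) : s\in S^1\big\}.$$
For fixed small $\rho$ this is a closed braid, which moves by an isotopy when $\sigma$ varies.

For $\sigma=\rho^{\sqrt2}$, the monomial $u^iv^j$ becomes $\rho^{\,i+j\sqrt2}s^{\,i-cj}$. The numbers $i+j\sqrt2$ are distinct and can be arranged in an increasing sequence. So lemma 3.2 applies for this value of $\sigma$, provided $\rho$ is small. By isotopy, the exterior of $\Delta_t$ is Waldhausen for every small $t>0$. By (3.1), so is its preimage in $L_t$.

It remains to examine the preimage of a thin tube around $\Delta_t$. Near a point of $\Delta_t$, the curve $Q(x,t,y)=0$ is a graph $y=y(x)$. Take a small bidisc with coordinates $(x,\,y-y(x))$. Every connected finite covering of the complement of the curve in this bidisc has the form $(x,w)\mapsto(x,w^e)$. Since $f^{-1}(t)$ is smooth, this description extends across the curve by Riemann's extension theorem.

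The preimage of the tube is thus an oriented disc bundle over a union of circles, that is, a union of solid tori. Hence $L_t$ is Waldhausen. ∎
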